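\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{A Short Proof of the Monotonicity Formula\\ for the Cross Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The flow and the structure equations}

We give a short proof of the theorem of Chow and Hamilton \cite{CH} that the
cross curvature flow does not increase a certain integral measuring how far a
negatively curved metric is from being hyperbolic. The theorem is evidence for
their conjecture that the normalized flow converges to a hyperbolic metric.
Short time existence was established in full by Buckland \cite{Buckland}, and
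stability of hyperbolic metrics by Knopf and Young \cite{KY}. DeBlois, Knopf and
Young \cite{DKY} carried the monotonicity over to rotationally symmetric solid
tori, and Bryan, Ivaki and Scheuer \cite{BIS} have surveyed the subject. The
proof in \cite{CH} evolves the Riemann and Einstein tensors, and then finds the
sign by splitting a $3$-tensor into irreducible components. Here we need none of
these steps. We write the curvature form as a square and take the curl of its
square root. By the Bianchi identity this curl is a $3\times3$ matrix with real
eigenvalues, and that accounts for the sign. The argument uses only Cartan's
structure equations and Stokes' theorem.

Throughout, $M$ is a closed connected $3$-manifold and $g(t)$ is a smooth family
of metrics with negative sectional curvature. Passing to a double cover if
necessary, we assume that $M$ is oriented. We regard $2$-tensors as matrices in
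an orthonormal frame. The Einstein tensor $P=\operatorname{Ric}-\frac12Rg$ is
positive definite, because $P_{33}$ is minus the sectional curvature of the
$12$-plane in every such frame. The cross curvature flow (XCF) is
\[
\frac{\partial}{\partial t}g=2h,\qquad h=(\det P)P^{-1}.
\]
Under it $\frac{\partial}{\partial t}d\mu=H\,d\mu$, where $H=\tr h$. Put
\[
K=(\det P)^{1/2},\qquad A=KP^{-1}.
\]
Then $A$ is symmetric and positive definite, $\det A=K$, $h=KA$, and $P$ is the
cofactor matrix of $A$.

For $\mathbb{R}^3$-valued forms we write $a\cdot b=a^i\wedge b^i$ and
$(a\times b)^i=\varepsilon_{ijk}\,a^j\wedge b^k$. We have
$a\cdot(b\times c)=(a\times b)\cdot c$, and exchanging factors of degrees $p$
and $q$ produces the sign of vector algebra times $(-1)^{pq}$. In particular
the cross and triple products of $1$-forms are symmetric.

Let $\theta=(\theta^1,\theta^2,\theta^3)$ be a local oriented orthonormal
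coframe. The matrices of a $1$-form $a$ and a $2$-form $F$ are defined by
$a^i=a_{ij}\theta^j$ and $F^i=F_{ij}\,{*\theta^j}$, where
${*\theta^1}=\theta^2\wedge\theta^3$ and so on cyclically. Then
\begin{equation}
F\cdot a=F_{ij}a_{ij}\,d\mu,\qquad
(F\times a)^i=\varepsilon_{ijk}F_{j\ell}a_{k\ell}\,d\mu.
\label{products}
\end{equation}
Since
$a^2\wedge\theta^3-a^3\wedge\theta^2
=(a_{22}+a_{33})\,{*\theta^1}-a_{21}\,{*\theta^2}-a_{31}\,{*\theta^3}$,
we also have
\begin{equation}
(a\times\theta)_{ij}=a_{kk}\delta_{ij}-a_{ji}.
\label{transpose}
\end{equation}
If this matrix vanishes then so does its trace $2a_{kk}$, and hence so does $a$.
Thus $a\mapsto a\times\theta$ is injective on $1$-forms.

Write the Levi-Civita connection and curvature forms as
$\omega^i{}_k=\varepsilon_{ijk}\omega^j$ and
$\Omega^i{}_k=\varepsilon_{ijk}\Omega^j$. The exterior covariant derivative
$Da=da+\omega\times a$ obeys the graded product rule for both products. The
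structure equations and the second Bianchi identity read
\begin{equation}
D\theta=0,\qquad\Omega=d\omega+\tfrac12\,\omega\times\omega,\qquad D\Omega=0.
\label{structure}
\end{equation}
The matrix of $\Omega$ is $P$. Indeed, it is symmetric because
$R_{ijk\ell}=R_{k\ell ij}$, and $\Omega^3=-\Omega^1{}_2$ shows that its
$33$-entry is $P_{33}$ in every frame.

\section{A square root of the curvature}

Let $e$ be the $1$-form with matrix $A$. The matrix of
$\frac12\,e\times e=(e^2\wedge e^3,\,e^3\wedge e^1,\,e^1\wedge e^2)$ is the
cofactor matrix of $A$. Together with $A=A^{T}$ and $\det A=K$, this gives
\begin{equation}
e\times e=2\Omega,\qquad e\cdot\theta=0,\qquad e\cdot(e\times e)=6K\,d\mu.
\label{root}
\end{equation}
Let $S$ be the matrix of $De$, that is, the curl of $A$.

\begin{lemma}
\label{curl}We have $\tr S=0$ and $De\times e=0$. The matrix $SA$ is symmetric,
and $\tr(S^2)\geq0$.
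\end{lemma}

\begin{proof}
Differentiating the first two identities in (\ref{root}), we get
\[
De\times e=D\Omega=0,\qquad(\tr S)\,d\mu=De\cdot\theta=d(e\cdot\theta)=0.
\]
By (\ref{products}), the first equation says that $SA$ is symmetric. So $S$ is
similar to the symmetric matrix $A^{-1/2}(SA)A^{-1/2}$, and its eigenvalues are
real.
\end{proof}

\section{Evolution of the connection}

From now on $g(t)$ solves the XCF, and a dot denotes
$\frac{\partial}{\partial t}$. We evolve the coframe by the linear ODE
\[
\dot\theta^i=h_{ij}\theta^j=Ke^i,
\]
which keeps it orthonormal because $\dot g=2h$. Let $\sigma$ be the $1$-form
with matrix $S^{T}$.

\begin{lemma}
\label{connection}Under the XCF, $\dot\omega=\nabla K\times e+K\sigma$.
\end{lemma}

\begin{proof}
The time derivative of $d\theta+\omega\times\theta=0$ is
\[
\dot\omega\times\theta=-D(Ke)=e\wedge dK-K\,De.
\]
The expansion of a double cross product gives
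\[
(\nabla K\times e)\times\theta
=e\wedge(\nabla K\cdot\theta)-\nabla K\,(e\cdot\theta)=e\wedge dK,
\]
while (\ref{transpose}) and $\tr S=0$ give $\sigma\times\theta=-De$. The lemma
follows because $a\mapsto a\times\theta$ is injective.
\end{proof}

\section{Evolution of the volume of the Einstein tensor}

The volume form of the metric $P$ is $K\,d\mu$. It satisfies a heat equation
with a nonnegative source.

\begin{proposition}
\label{heat}Under the XCF,
\[
\frac{\partial}{\partial t}(K\,d\mu)
=\left(\dv(P\nabla K)+\tfrac12K\tr(S^2)\right)d\mu.
\]
In particular the volume of $P$ is nondecreasing.
\end{proposition}

\begin{proof}
By (\ref{structure}) and (\ref{root}) we have
$e\times\dot e=\dot\Omega=D\dot\omega$, and so
\[
2\frac{\partial}{\partial t}(K\,d\mu)=e\cdot(e\times\dot e)=e\cdot D\dot\omega
=De\cdot\dot\omega-d(e\cdot\dot\omega).
\]
Substituting Lemma \ref{connection} produces four products, two of which vanish
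by Lemma \ref{curl}:
\begin{align*}
De\cdot(\nabla K\times e)&=\nabla K\cdot(e\times De)=0,\\
e\cdot\sigma&=(SA)_{kj}\,\theta^j\wedge\theta^k=0,\\
De\cdot\sigma&=S_{ij}S_{ji}\,d\mu=\tr(S^2)\,d\mu,\\
e\cdot(\nabla K\times e)&=-\nabla K\cdot(e\times e)
=-2\,(P\nabla K)_j\,{*\theta^j}.
\end{align*}
Hence $De\cdot\dot\omega=K\tr(S^2)\,d\mu$ and
$d(e\cdot\dot\omega)=-2\dv(P\nabla K)\,d\mu$.
\end{proof}

\section{Monotonicity of the deviation from hyperbolic}

The functional of Chow and Hamilton is
\[
J=\int_M\left(\frac{\tr P}{3}-(\det P)^{1/3}\right)d\mu.
\]

\begin{theorem}[Chow and Hamilton]
\label{main}Let $g(t)$ be a solution of the XCF with negative sectional
curvature on a closed connected $3$-manifold. Then $\frac{dJ}{dt}\leq0$, and
equality holds at a time $t$ exactly when $g(t)$ has constant curvature.
\end{theorem}

\begin{proof}
We have $(\tr P)\,d\mu=\theta\cdot\Omega$. Since $D\theta=0$,
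\[
\frac{\partial}{\partial t}(\theta\cdot\Omega)
=Ke\cdot\Omega+\theta\cdot D\dot\omega
=3K^2\,d\mu-d(\theta\cdot\dot\omega).
\]
Lemma \ref{connection} shows that the $2$-form $\theta\cdot\dot\omega$ does not
depend on the choice of coframe, so the last term integrates to zero. For the
other part of $J$, the chain rule and Proposition \ref{heat} give
\begin{align*}
\frac{\partial}{\partial t}(K^{2/3}d\mu)
&=\tfrac23K^{-1/3}\frac{\partial}{\partial t}(K\,d\mu)
+\tfrac13K^{2/3}\frac{\partial}{\partial t}d\mu\\
&=\tfrac23K^{-1/3}\dv(P\nabla K)\,d\mu
+\tfrac13K^{2/3}\left(\tr(S^2)+H\right)d\mu.
\end{align*}
Integrating by parts and using $\det h=K^4$, we obtain
\begin{equation}
\begin{split}
\frac{dJ}{dt}={}&-\int_M\left(\frac13\tr(S^2)
+\frac29P(\nabla\log K,\nabla\log K)\right)K^{2/3}\,d\mu\\
&-\int_M\left(\frac H3-(\det h)^{1/3}\right)K^{2/3}\,d\mu.
\end{split}
\label{formula}
\end{equation}
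Both terms in the first integrand are nonnegative, by Lemma \ref{curl} and
$P>0$. The second integrand is nonnegative by the arithmetic-geometric mean
inequality for the eigenvalues of $h$.

If $\frac{dJ}{dt}=0$, then $K$ is constant on $M$ and $h=K^{4/3}g$, so
$P=K^{2/3}g$ and the curvature is constant. Conversely, if the curvature is
constant, then $e$ is a constant multiple of $\theta$, so $S=0$ and both
integrands vanish.
\end{proof}

\section{Comparison with the tensor formula}

The proof is now complete. We add a check that (\ref{formula}) agrees term by
term with the formula in \cite{CH}, where the first bracket appears as
$\frac16|E^{ijk}-E^{jik}|^2+\frac1{18}|T^i|^2$. There the norms are taken with
the metric $P^{-1}=A/K$, the tensors $T$ are
$T^{ijk}=P^{i\ell}\nabla_\ell P^{jk}$ and $T^i=P^{ij}\nabla_j\log\det P$, and
\[
E^{ijk}=T^{ijk}+\tfrac1{10}\left(P^{ij}T^k+P^{ik}T^j\right)-\tfrac25P^{jk}T^i.
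\]
Clearly $|T^i|^2=4P(\nabla\log K,\nabla\log K)$. Diagonalize $A$ at a point,
with eigenvalues $\lambda_i$, and suspend the summation convention.
Differentiating $P=KA^{-1}$ gives
$T^{ijk}=\frac12T^iP^{jk}-K^2\nabla_iA_{jk}/(\lambda_i\lambda_j\lambda_k)$, and
hence
\[
E^{ijk}-E^{jik}
=-\frac{K^2(\nabla_iA_{jk}-\nabla_jA_{ik})}{\lambda_i\lambda_j\lambda_k}
=-\frac{K^2}{\lambda_i\lambda_j\lambda_k}\sum_m\varepsilon_{ijm}S_{km}.
\]
Since $S_{km}\lambda_m=S_{mk}\lambda_k$, it follows that
\[
|E^{ijk}-E^{jik}|^2=2\sum_{k,m}\frac{\lambda_m}{\lambda_k}S_{km}^2=2\tr(S^2),
\]
as required.

\section{Conclusion}

Theorem \ref{main} and formula (\ref{formula}) are due to Chow and Hamilton
\cite{CH}, and Proposition \ref{heat} is equivalent to their equation for
$\log\det P$. We have also followed them in differentiating the two parts of $J$
separately and finishing with the arithmetic-geometric mean inequality. The
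contribution of this note is the route to Proposition \ref{heat}, and to the
sign of its source term, through Lemmas \ref{curl} and \ref{connection}.

The objects used along this route have appeared before. For a convex spacelike
hypersurface of Minkowski space, $A$ is the second fundamental form and $K$ is
the Gauss curvature. In that case $h=KA$ is Andrews' observation that the Gauss
curvature flow induces the XCF (see \cite{CH} and \cite{ACFM}). The closest
earlier work is that of Bryan, Ivaki and Scheuer \cite{BIS}, who consider $A$
for an arbitrary negatively curved metric. They show that $A$ is a Codazzi
tensor, which in our notation means $S=0$, exactly when the universal cover
embeds as such a hypersurface, and that this characterizes the solutions along
which the volume of $P$ is constant. The coframe $e$ with $e\times e=2\Omega$
and the first variation of its volume belong to the pure connection formulation
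of three-dimensional gravity, which goes back to Peld\'{a}n and is described by
Herfray, Krasnov and Scarinci \cite{HKS}. The variation of $\theta\cdot\Omega$
is the standard one for the Einstein--Cartan action, and the evolving coframe is
Uhlenbeck's trick from the Ricci flow \cite{Hamilton}.

\begin{thebibliography}{9}

\bibitem{ACFM} B. Andrews, X. Chen, H. Fang and J. McCoy, \emph{Expansion of
co-compact convex spacelike hypersurfaces in Minkowski space by their
curvature}, Indiana Univ. Math. J. \textbf{64} (2015), 635--662.

\bibitem{BIS} P. Bryan, M. N. Ivaki and J. Scheuer, \emph{Negatively curved
three-manifolds, hyperbolic metrics, isometric embeddings in Minkowski space and
the cross curvature flow}, arXiv:1906.02381.

\bibitem{Buckland} J. A. Buckland, \emph{Short-time existence of solutions to
the cross curvature flow on 3-manifolds}, Proc. Amer. Math. Soc. \textbf{134}
(2006), 1803--1807.

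\bibitem{CH} B. Chow and R. S. Hamilton, \emph{The cross curvature flow of
3-manifolds with negative sectional curvature}, Turkish J. Math. \textbf{28}
(2004), 1--10; arXiv:math/0309008.

\bibitem{DKY} J. DeBlois, D. Knopf and A. Young, \emph{Cross curvature flow on a
negatively curved solid torus}, arXiv:0906.4592.

\bibitem{Hamilton} R. S. Hamilton, \emph{Four-manifolds with positive curvature
operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

\bibitem{HKS} Y. Herfray, K. Krasnov and C. Scarinci, \emph{6D interpretation of
3D gravity}, arXiv:1605.07510.

\bibitem{KY} D. Knopf and A. Young, \emph{Asymptotic stability of the cross
curvature flow at a hyperbolic metric}, arXiv:math/0609767.

\end{thebibliography}

\end{document}
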